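# Minimax bounds for bandit optimization with Gaussian and Matérn kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the minimax regret for maximizing a noisily observed function from a ball in the reproducing kernel Hilbert space of the Gaussian (squared exponential) kernel. On any compact subset of $\mathbb R^d$ with nonempty interior, the cumulative regret after $T$ evaluations has order $\sqrt{T(\log T/\log\log T)^d}$, and the simple regret is $1/T$ times as large. The lower bound writes the function as a Gaussian convolution and perturbs the latent function by Hermite functions. The upper bound rests on a packing inequality for polynomial maps. It also removes all logarithmic factors from the regret bounds for Matérn kernels.

## 1. Introduction

Our subject is the exact order of the minimax regret in kernelized bandits, also known as Gaussian process bandit optimization. For the Gaussian kernel, a gap of a power of $\log T$ has separated the upper and lower bounds since the work of Scarlett, Bogunovic and Cevher [13]. We close this gap.

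Let $\mathcal X$ be a compact set with $[-\tau,\tau]^d\subseteq\mathcal X\subseteq[-1,1]^d$ for some $\tau>0$. Every compact set with nonempty interior has this form after a translation and a change of units. Given a kernel $\mathcal K$, let $\mathcal F$ be the ball of radius $B$ in its reproducing kernel Hilbert space. At time $t=1,\dots,T$, a possibly randomized policy chooses $X_t\in\mathcal X$ on the basis of the past and observes
$$Y_t=f(X_t)+\sigma Z_t,$$
where $f\in\mathcal F$ is unknown and the $Z_t$ are independent $N(0,1)$ variables. At the end it recommends a point $\hat x\in\mathcal X$. With $f^*=\max_{\mathcal X}f$, the minimax cumulative and simple regrets are
$$R_T=\inf\sup_{f\in\mathcal F}\mathbb E_f\sum_{t=1}^T\bigl(f^*-f(X_t)\bigr),\qquad r_T=\inf\sup_{f\in\mathcal F}\mathbb E_f\bigl(f^*-f(\hat x)\bigr),$$
with the infima taken over all policies. Recommending one of the $X_t$ uniformly at random shows that $r_T\le R_T/T$.

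We first take the Gaussian kernel $\mathcal K(x,y)=\exp(-|x-y|^2/2\lambda^2)$, and put
$$M=\frac{\log T}{\log(1+\lambda\sqrt{\log T})}.$$
Fix $\lambda_0>0$. The constants $c,C,T_0$ in the next two theorems are positive and depend only on $d,\tau,B,\sigma,\lambda_0$.

**Theorem 1.1.** *For the Gaussian kernel, if $T\ge T_0$ and $T^{-1/(4d)}\le\lambda\le\lambda_0$, then*
$$r_T\ge c\sqrt{M^d/T}.$$

For fixed $\lambda$ we have $M\asymp\log T/\log\log T$, so Theorem 1.1 improves the bound $R_T\gtrsim\sqrt{T(\log T)^{d/2}}$ of [13]. The closest earlier result is due to Iwazaki [7], who proved a lower bound of our order when the domain is the sphere $S^d$, as a partial resolution of the problem.

The upper bounds in the literature are expressed through the maximum information gain $\gamma_T$ of Srinivas et al. [14]. The best that we know have the form $\sqrt{T\gamma_T}$ times further logarithmic factors [3, 10, 12, 17]. For the Gaussian kernel, $\gamma_T=O((\log T)^{d+1})$ by [14], and [7] improves this by a factor $(\log\log T)^d$. These bounds still exceed the lower bound by at least $\sqrt{\log T}$, even on the sphere. The next theorem shows that no such factor is needed.

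**Theorem 1.2.** *Under the conditions of Theorem 1.1,*
$$R_T\le C\sqrt{TM^d}.$$

For a fixed length scale, the two theorems give
$$R_T\asymp Tr_T\asymp\sqrt{T\Bigl(\frac{\log T}{\log\log T}\Bigr)^d}.$$
When $\lambda\le(\log T)^{-1/2}$ they give instead $R_T\asymp\sqrt{T\lambda^{-d}(\log T)^{d/2}}$. The power of the logarithm found in [13] is therefore the correct one for short length scales.

The other standard choice is the Matérn kernel $\mathcal K(x,y)=\int e^{\mathrm i\omega\cdot(x-y)}\,\mu(\mathrm d\omega)$, where $\mu$ is the probability measure with density proportional to $(2\nu/\lambda^2+|\omega|^2)^{-\nu-d/2}$. Here the lower bound of [13] is known to be attainable up to logarithmic factors [10, 11, 16]. Our method removes them.

**Theorem 1.3.** *For the Matérn kernel with any fixed $\nu,\lambda>0$, there are positive constants $c,C,T_0$ such that, for $T\ge T_0$,*
$$c\,T^{(\nu+d)/(2\nu+d)}\le Tr_T\le R_T\le C\,T^{(\nu+d)/(2\nu+d)}.$$

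The new part of Theorem 1.3 is the upper bound for $\nu\ge1$. For $\nu<1$, a minimax multi-armed bandit policy on a grid already suffices.

Both lower bounds use the following form of the standard change-of-measure argument (compare [13] and [9, Chapter 15]). Its proof is in the Appendix.

**Lemma 1.4.** *Suppose that $f_1,\dots,f_N\in\mathcal F$ and $A,\varepsilon>0$ satisfy*
$$\max_{\mathcal X}f_j\ge\varepsilon\quad\text{for all } j,\qquad \sum_{j=1}^Nf_j(x)^2\le A\varepsilon^2\quad\text{for all }x\in\mathcal X. \tag{1}$$
*If $N\ge16A$ and $TA\varepsilon^2\le\sigma^2N/4$, then $r_T\ge\varepsilon/4$.*

**Remark 1.1.** The lemma gives a bound of order $\sqrt{N/T}$, so the aim is to make $N$ large while keeping every $f_j$ in $\mathcal F$. Condition (1) places no restriction on the $f_j$ outside $\mathcal X$.

For the Gaussian kernel, $\mathcal F$ consists of Gaussian convolutions $g\star v$ with $\|v\|_2\le B$. We adapt the method that Kim [8] introduced for normal mixture densities. The perturbations are built before the convolution, out of Hermite functions, whose images are explicit and whose orthogonality reduces the relevant norm to a sum of squares. In [8], keeping the mixing density positive costs a geometric factor at order $k$, which allows about $\log n$ perturbations from $n$ observations. Here the constraint on $\|v\|_2$ costs $\sqrt{k!}$, which allows about $\log T/\log\log T$ perturbations in each coordinate.

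## 2. Proofs of the lower bounds

We write $\phi$ for the standard normal density and $H_k$ for the Hermite polynomials, defined by $\phi^{(k)}=(-1)^kH_k\phi$. The letters $c,C$ denote positive constants that may change from line to line. Throughout, $T$ is sufficiently large.

For the Gaussian kernel we put $L=\log T$ and $\rho=1/\lambda$, and we rescale $x$ by $\rho$. Then
$$\mathcal K(x,y)=e^{-|x-y|^2/2},\qquad[-\tau\rho,\tau\rho]^d\subseteq\mathcal X\subseteq[-\rho,\rho]^d,\qquad M=\frac{L}{\log(1+\sqrt L/\rho)}.$$
Uniformly over the permitted values of $\lambda$,
$$M\to\infty\qquad\text{and}\qquad M^d\le C(L+\rho\sqrt L)^d\le CT^{1/4}L^d. \tag{2}$$
With $g(u)=(2/\pi)^{d/4}e^{-|u|^2}$ we have $\mathcal K(x,y)=\int g(x-u)g(y-u)\,\mathrm du$. Hence
$$\mathcal F=\{g\star v:\|v\|_2\le B\}.$$

### 2.1. Ideas in the proof of Theorem 1.1

It is enough to work in one dimension and then take products. Natural candidates for (1) are the functions
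$$S_j(x)=\frac{\sin(\Omega x-\pi j)}{\Omega x-\pi j}=\frac1{2\Omega}\int_{-\Omega}^{\Omega}e^{\mathrm i\omega(x-\pi j/\Omega)}\,\mathrm d\omega,\qquad j\in\mathbb Z,$$
since $S_j(\pi j/\Omega)=1$ and $\sum_jS_j(x)^2=1$. Exact deconvolution of $S_j$ costs a factor $e^{\Omega^2/4}$. This limits $\Omega$ to order $\sqrt L$, which is the restriction behind the bound of [13].

However, we need $S_j$ only on $[-\rho,\rho]$. We can reproduce it there much more cheaply with the orthonormal system used in [8],
$$\psi_k(u)=\sqrt{2\phi(2u)}\,\frac{H_k(2u)}{\sqrt{k!}},\qquad k\ge0.$$

**Lemma 2.1.** *Let $d=1$. The $\psi_k$ are orthonormal in $L_2(\mathbb R)$, and*
$$g\star\psi_k(x)=e^{-x^2/2}\frac{x^k}{\sqrt{k!}}.$$
*Consequently, $e^{-x^2/2}\sum_{k\le m}c_kx^k=g\star v(x)$ for a function $v$ with $\|v\|_2^2=\sum_{k\le m}c_k^2\,k!$.*

**Remark 2.1.** This identity is classical. The functions on its right side form the basis of the Gaussian reproducing kernel Hilbert space described in [15].

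**Proof of Theorem 1.1.** We construct functions $h_j=g\star v_j$ on $\mathbb R$, indexed by a set $I$, such that
$$|I|\asymp M,\qquad\|v_j\|_2\le T^{1/(4d)},\qquad\max_{[-\tau\rho,\tau\rho]}h_j\ge\frac12,\qquad\max_{[-\rho,\rho]}\sum_{j\in I}h_j^2\le4. \tag{3}$$
In both cases below, $I=\{j\in\mathbb Z:|\pi j/\Omega|\le\tau\rho\}$, so that $|I|\asymp\Omega\rho$. Put $\beta=\sqrt L/\rho$. Choose $\beta_0\ge e^2$, depending only on $d$, such that $y^2\ge160\,d\log y$ for all $y\ge\beta_0$.

*Case 1: $\beta\le\beta_0$.* Here $M\asymp\rho\sqrt L$. Take $\Omega=\sqrt{L/(2d)}$ and $h_j=S_j$. Since $\int g(u)e^{-\mathrm i\omega u}\,\mathrm du=(2\pi)^{1/4}e^{-\omega^2/4}$, Plancherel's formula gives $S_j=g\star v_j$ with
$$\|v_j\|_2\le e^{\Omega^2/4}\|S_j\|_2=T^{1/(8d)}\sqrt{\pi/\Omega}.$$
Thus (3) holds.

*Case 2: $\beta>\beta_0$.* Take
$$m=\Bigl\lfloor\frac{L}{8d\log\beta}\Bigr\rfloor,\qquad\Omega=\frac m{10\rho}.$$
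Then $|I|\asymp m\asymp M$ and $|I|\le m\le L$. By the choice of $\beta_0$, we also have $\rho^2=L/\beta^2\le m/10$.

Expand $S_j(z)e^{z^2/2}=\sum_kc_{jk}z^k$. Since $|S_j(z)|\le e^{\Omega|z|}$ for complex $z$, this function is bounded on the circle $|z|=3\rho$ by $\exp(3m/10+9\rho^2/2)\le e^m$. Cauchy's inequality gives $|c_{jk}|\le e^m(3\rho)^{-k}$. Define
$$v_j=\sum_{k\le m}c_{jk}\sqrt{k!}\,\psi_k,\qquad h_j(x)=g\star v_j(x)=e^{-x^2/2}\sum_{k\le m}c_{jk}x^k.$$
On $[-\rho,\rho]$,
$$|h_j-S_j|\le e^m\sum_{k>m}3^{-k}\le(e/3)^m.$$
Therefore $h_j(\pi j/\Omega)\ge1/2$, and $(\sum_{j\in I}h_j^2)^{1/2}\le1+\sqrt m\,(e/3)^m\le2$ on that interval.

By Lemma 2.1 and the inequality $m/\rho^2\le\beta^2$,
$$\|v_j\|_2^2\le e^{2m}\sum_{k\le m}(m/\rho^2)^k\le(m+1)e^{2m}\beta^{2m}\le\beta^{4m}\le T^{1/(2d)}.$$
So (3) holds in this case too.

Now let $N=|I|^d$, $A=16^d$ and $\varepsilon=\sigma\sqrt{N/(4AT)}$. For $(j_1,\dots,j_d)\in I^d$, put
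$$f_{j_1,\dots,j_d}(x)=2^d\varepsilon\prod_{i=1}^dh_{j_i}(x_i).$$
These functions satisfy (1) by (3). Each is the convolution of $g$ with a function of $L_2$ norm at most $2^d\varepsilon T^{1/4}$. By (2), this is $O(T^{-1/8}L^{d/2})$, so they all belong to $\mathcal F$. Also $N\ge16A$, because $M\to\infty$. Lemma 1.4 gives $r_T\ge\varepsilon/4\ge c\sqrt{M^d/T}$. ∎

### 2.2. Ideas in the proof of the lower bound in Theorem 1.3

The Matérn norm is equivalent to the Sobolev norm of order $\nu+d/2$, so compactly supported perturbations are available. We include the short argument, which is that of [13].

**Proof of the lower bound in Theorem 1.3.** Let $\chi$ be smooth and supported in $(-1,1)^d$, with $0\le\chi\le1=\chi(0)$. For $h\le1$, a change of variables in the Fourier transform shows that $\chi(\cdot/h)$ has norm at most $Ch^{-\nu}$.

Take $h=T^{-1/(2\nu+d)}$, and let $f_1,\dots,f_N$ be $N\asymp h^{-d}$ translates of $\varepsilon\chi(\cdot/h)$ with disjoint supports in $\mathcal X$. If $\varepsilon=ch^\nu$ with $c$ small enough, they belong to $\mathcal F$ and satisfy the conditions of Lemma 1.4 with $A=1$. Hence $r_T\ge cT^{-\nu/(2\nu+d)}$. ∎

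## 3. Proofs of the upper bounds

The lower bound exhibits $M^d$ essentially separate arms. To match it, we show that the domain can always be divided into $O(M^d)$ cells, each of which behaves like a single arm. The cells must adapt to the metric induced by the evaluations made so far, so we need a packing bound that holds for all such metrics.

Let $\mathcal H$ be a real Hilbert space, and let $\mathbb B_u$ be its closed ball of radius $u$ about the origin. Write $\operatorname{Pack}(S,\eta)$ for the largest size of a subset of $S$ whose pairwise distances exceed $\eta$. The next two lemmas are proved in the Appendix.

**Lemma 3.1.** *If $P:\mathbb R^d\to\mathcal H$ is a polynomial map of degree at most $m$, where $m\ge1$, then*
$$\operatorname{Pack}\bigl(P(\mathbb R^d)\cap\mathbb B_u,\eta\bigr)\le m^d(1+4u/\eta)^{2d}.$$

**Remark 3.1.** The bound does not involve the coefficients of $P$ or the dimension of $\mathcal H$. It follows from Lelong's volume inequality for complex varieties, used to count separated points as in Gromov's work on the entropy of holomorphic maps [6].

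We apply Lemma 3.1 in the following way. Let $\Phi:\mathcal X\to\mathcal H$ and $0<\delta\le1$. Suppose that $\mathcal X$ is covered by $q$ sets, on each of which $\Phi$ is within $\delta u/4$ of a polynomial map $P$ of degree at most $m$. Then, for every linear $W:\mathcal H\to\mathcal H$ with $\|W\|\le1$,
$$\operatorname{Pack}\bigl(W\Phi(\mathcal X)\cap\mathbb B_u,\delta u\bigr)\le qm^d(17/\delta)^{2d}. \tag{4}$$
Indeed, points $W\Phi(x)\in\mathbb B_u$ that come from one set and are more than $\delta u$ apart give points $WP(x)\in\mathbb B_{2u}$ that are more than $\delta u/2$ apart.

A cell of small diameter may still contain a large share of the fine structure, and the maximum of the noise over it would then cost a logarithm. The second lemma avoids this by distributing the fine structure evenly.

**Lemma 3.2.** *Let $K\ge1$ and let $a$ be a positive integer. Suppose that a finite set $S\subset\mathbb B_u$ satisfies $\operatorname{Pack}(S,\delta u)\le K\delta^{-a}$ for all $0<\delta\le1$. Then $S$ has a partition into at most $K_1=\lceil3\cdot16^aK\rceil$ cells with the following properties.*

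*(i) Each cell has diameter at most $u/4$.*

*(ii) If $G$ is a centered Gaussian process on $S$ with $\mathbb EG(y)^2\le u^2$ and $\mathbb E(G(y)-G(y'))^2\le\|y-y'\|^2$, then $\mathbb E\max_{y\in Q}|G(y)|\le C_au$ for each cell $Q$.*

We also use the MOSS policy of Audibert and Bubeck [1]. In a bandit with $k$ arms and 1-sub-Gaussian noise, its expected regret over $n\ge k$ rounds is at most
$$39\sqrt{kn}+\sum_{i=1}^k\Delta_i, \tag{5}$$
where $\Delta_i$ is the gap between the best mean and the mean of arm $i$ [9, Theorem 9.1].

**Proposition 3.3.** *Let $\Phi:\mathcal X\to\mathbb B_1$ be continuous. Let $K\ge1$, let $a$ be a positive integer, and let $s=2^{-J}$ for an integer $J\ge0$. Suppose that*
$$\operatorname{Pack}\bigl(W\Phi(\mathcal X)\cap\mathbb B_u,\delta u\bigr)\le K\delta^{-a} \tag{6}$$
*for all linear $W$ with $\|W\|\le1$, all $u\in[s,1]$ and all $\delta\in(0,1]$. If $\sigma\le1$, there is a policy whose expected cumulative regret is at most $C_a(K/s+Ts)$ for every $f=\langle\theta,\Phi(\cdot)\rangle$ with $\|\theta\|\le1$.*

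The policy eliminates cells in phases, using fresh data in each phase, as in [10]. Its elimination margins are relatively wider in the early phases, as in [2].

**Proof.** *The policy.* Put $s_j=2^{-j}$. Choose a finite set $\mathcal A_0\subseteq\mathcal X$ on which $\Phi$ is injective and such that every point of $\Phi(\mathcal X)$ is within $s$ of $\Phi(\mathcal A_0)$. Let $D_0$ be the empty list.

Phase $j=0,\dots,J$ starts with an active set $\mathcal A_j$ and a list $D_j$ of points, with repetitions allowed. Write
$$V_j=I+\sum_{z\in D_j}\Phi(z)\otimes\Phi(z),\qquad\|v\|_j=\|V_j^{-1/2}v\|.$$
We shall maintain the condition
$$\|\Phi(x)\|_j\le s_j\qquad\text{for all }x\in\mathcal A_j, \tag{7}$$
which holds for $j=0$. The phase has five steps.

1. Partition $\mathcal A_j$ into at most $K_1$ cells by applying Lemma 3.2 to $V_j^{-1/2}\Phi(\mathcal A_j)$ with $u=s_j$. Conditions (6) and (7) permit this.

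2. Make a new observation $Y_z$ at each entry $z$ of $D_j$, and set
$$\hat f_j(x)=\Bigl\langle\Phi(x),V_j^{-1}\sum_{z\in D_j}Y_z\Phi(z)\Bigr\rangle.$$
In each cell $Q$, let $x_Q$ be a maximizer of $\hat f_j$.

3. Run MOSS on the arms $x_Q$ for $K_14^j$ rounds. Let $z_j$ be the arm played in a uniformly chosen one of these rounds.

4. Make $4^j$ new observations at $z_j$, and let $b_j$ be their mean.

5. Put $t_j=(2(J-j)+1)s_j$. Keep the cell containing $z_j$, and keep every cell with $\hat f_j(x_Q)\ge b_j-t_j$. Let $\mathcal A_{j+1}$ be the union of the kept cells. Form $D_{j+1}$ by appending to $D_j$ exactly $16\cdot4^j$ copies of $x_Q$ for each kept cell $Q$.

After phase $J$, play $z_J$ in every round. The policy stops at time $T$. Since the regret in each round is nonnegative, it suffices to bound the regret of all the phases together with $T$ further plays of $z_J$.

To check (7), note that $V_{j+1}\succeq V_j$. For a kept cell $Q$ we also have $V_{j+1}\succeq16\cdot4^j\,\Phi(x_Q)\otimes\Phi(x_Q)$, which implies $\|\Phi(x_Q)\|_{j+1}\le s_j/4$. By Lemma 3.2(i), every $x\in Q$ therefore satisfies
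$$\|\Phi(x)\|_{j+1}\le\|\Phi(x)-\Phi(x_Q)\|_j+\|\Phi(x_Q)\|_{j+1}\le s_j/2.$$

*The estimation errors.* Let $\mathbb E_j$ denote expectation conditional on the history before phase $j$. That history determines $\mathcal A_j$, $D_j$ and the cells. The error $\xi_j=\hat f_j-f$ can be written as
$$\xi_j(x)=G_j(x)-\langle\Phi(x),V_j^{-1}\theta\rangle,\qquad G_j(x)=\Bigl\langle\Phi(x),V_j^{-1}\sum_{z\in D_j}(Y_z-f(z))\Phi(z)\Bigr\rangle.$$
On $\mathcal A_j$ the bias term is at most $\|\Phi(x)\|_j\|\theta\|_j\le s_j$ in absolute value.

The observations in step 2 are new, so $G_j$ is conditionally a centered Gaussian process. Its covariance operator $\sigma^2V_j^{-1}(V_j-I)V_j^{-1}$ is dominated by $V_j^{-1}$. Lemma 3.2(ii) gives
$$\mathbb E_j\max_{x\in Q}|\xi_j(x)|\le C_as_j\qquad\text{for every cell }Q. \tag{8}$$
The error $\eta_j=b_j-f(z_j)$ is centered normal with variance at most $s_j^2$, and is independent of everything before step 4.

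*The loss from elimination.* Let $x_j^*$ maximize $f$ over $\mathcal A_j$, with ties broken by a fixed rule. Let $Q^*$ be its cell, and put $f_j^*=f(x_j^*)$. If $Q^*$ is kept, then $f_{j+1}^*=f_j^*$. If it is not, then, since $z_j\in\mathcal A_{j+1}$,
$$f_j^*+\xi_j(x_j^*)\le\hat f_j(x_{Q^*})<b_j-t_j\le f_{j+1}^*+\eta_j-t_j.$$
In both cases,
$$f_j^*-f_{j+1}^*\le\bigl(U_j-2(J-j)s_j\bigr)_+,\qquad U_j=\eta_j-G_j(x_j^*).$$
Conditionally, $U_j$ is centered normal with variance at most $2s_j^2$. From $y_+\le e^{y-1}$ and $\mathbb E_je^{U_j/s_j}\le e$ we obtain
$$\mathbb E(f_j^*-f_{j+1}^*)\le s_je^{-2(J-j)}=s\,(2e^{-2})^{J-j}.$$
Since $f^*-f_0^*\le s$, summing gives
$$\mathbb E(f^*-f_j^*)\le2s\qquad\text{for }0\le j\le J. \tag{9}$$

*The regret in steps 3 and 4.* By the choice of $x_{Q^*}$, we have $f_j^*-f(x_{Q^*})\le2\max_{Q^*}|\xi_j|$. By (5) and $|f|\le1$,
$$\mathbb E\bigl(\max_Qf(x_Q)-f(z_j)\bigr)\le\frac{39K_12^j+2K_1}{K_14^j}\le41s_j.$$
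Combining these with (8) and (9) yields
$$\mathbb E\bigl(f^*-f(z_j)\bigr)\le C_as_j. \tag{10}$$
By the definition of $z_j$, the expected regret of steps 3 and 4 is $(K_1+1)4^j$ times the left side of (10). Summed over all phases, this is at most $C_aK/s$. The final plays of $z_J$ cost at most $C_aTs$.

*The regret in step 2.* Every cell $Q$ kept in phase $j$ satisfies
$$f^*-f(x_Q)\le f^*-f(z_j)+|\eta_j|+t_j+\max_Q|\xi_j|.$$
For the cell containing $z_j$ this holds because $x_Q=z_j$, and for the others it follows from the rule in step 5. The right side is nonnegative, so we may bound the sum over kept cells by the sum over all cells. By (8) and (10),
$$\mathbb E\sum_{Q\text{ kept}}\bigl(f^*-f(x_Q)\bigr)\le C_aK(J-j+1)s_j.$$
Each of these points is played $16\cdot4^j$ times in step 2 of each of the $J-j$ later phases. The total expected regret from step 2 is thus at most
$$C_aK\sum_{j=0}^J(J-j+1)^2\,2^j\le C_aK\,2^J=C_aK/s,$$
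after enlarging $C_a$. Adding the three contributions proves the proposition. ∎

In the next two proofs we divide the observations by $\max(B,\sigma)$, so that we may assume $B\le1$ and $\sigma\le1$. If $\langle\Phi(x),\Phi(y)\rangle=\mathcal K(x,y)$, every $f\in\mathcal F$ then has the form required in Proposition 3.3.

**Proof of Theorem 1.2.** Use the rescaling of Section 2, and take $\Phi(x)=g(x-\cdot)\in L_2(\mathbb R^d)$. This map has an entire extension to $\mathbb C^d$, with values in complex $L_2$, and $\|\Phi(z)\|=e^{|\operatorname{Im}z|^2}$.

Put $w=\min(\rho,\sqrt L)$ and $\kappa=2\sqrt L/w\ge2$. Cover $\mathcal X$ by $q\le(2\rho/w)^d$ cubes of side $2w$. Let $x$ lie in such a cube, with center $x_0$. On the circle $|\zeta|=\kappa$,
$$\|\Phi(x_0+\zeta(x-x_0))\|\le e^{d\kappa^2w^2}=T^{4d}.$$
By Cauchy's inequality, the Taylor polynomial of $\Phi$ of degree $m$ at $x_0$ has error at most $T^{4d}\sum_{k>m}\kappa^{-k}\le T^{4d}\kappa^{-m}$ on the cube. The error is at most $\delta/(4T)$ when
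$$m=\Bigl\lceil\frac{\log(4T^{4d+1}/\delta)}{\log\kappa}\Bigr\rceil\le\frac{CL}{\delta\log\kappa}.$$
Considering $\rho\le\sqrt L$ and $\rho>\sqrt L$ separately shows that $\rho L/(w\log\kappa)\le M/\log2$. Hence $qm^d\le CM^d\delta^{-d}$.

By (4), condition (6) holds for all $u\ge1/T$, with $K=CM^d$ and $a=3d$. Let $s$ be the largest power of two not exceeding $\sqrt{M^d/T}$. By (2), $1/T\le s\le1$. Proposition 3.3 now gives $R_T\le C\sqrt{TM^d}$. ∎

**Proof of the upper bound in Theorem 1.3.** Take $\Phi(x)(\omega)=e^{\mathrm i\omega\cdot x}$ in complex $L_2(\mu)$, regarded as a real Hilbert space. Let $m=\lceil\nu\rceil$. On a cube of side $h\le1$ with center $x_0$, approximate $\Phi$ by the polynomial map
$$P(x)(\omega)=\mathbf 1\{|\omega|\le1/h\}\,e^{\mathrm i\omega\cdot x_0}\sum_{k=0}^m\frac{(\mathrm i\omega\cdot(x-x_0))^k}{k!}.$$
The density of $\mu$ is at most $C|\omega|^{-2\nu-d}$, so
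$$\|\Phi(x)-P(x)\|^2\le C\int_{|\omega|\le1/h}(h|\omega|)^{2m+2}\,\mu(\mathrm d\omega)+\mu\{|\omega|>1/h\}\le Ch^{2\nu}.$$
An error of at most $\delta u/4$ is therefore achieved with $q\le C(\delta u)^{-d/\nu}$ cubes. By (4), condition (6) holds with $K=Cs^{-d/\nu}$ and $a=\lceil2d+d/\nu\rceil$. Proposition 3.3 gives
$$R_T\le C\bigl(s^{-1-d/\nu}+Ts\bigr).$$
Choosing $s\asymp T^{-\nu/(2\nu+d)}$ completes the proof. ∎

## 4. Discussion

The quantity $\sqrt{T\gamma_T}$ is often used as the benchmark for an optimal policy. For the Gaussian kernel with a fixed length scale, our results show that the minimax regret is smaller, by a factor $\sqrt{\log T}$, than what the bound on $\gamma_T$ in [7] gives. The information gain counts each of the $M^d$ effective directions with a weight of order $\log T$. The packing number in (6) counts each only once.

The upper bound also settles the case of the sphere $S^d\subset\mathbb R^{d+1}$ with fixed $\lambda$. In the proof of Lemma 3.1, replace $\mathbb C^d$ by the quadric $z_1^2+\dots+z_{d+1}^2=\rho^2$, which is irreducible and has dimension $d$. Bézout's inequality acquires a factor 2, and nothing else changes. The proof of Theorem 1.2 then gives $R_T\le C\sqrt{T(\log T/\log\log T)^d}$, matching the lower bound of [7].

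Our constants grow at least exponentially with $d$, and the policy was designed for the proof rather than for computation. We have not determined the sharp dependence on $d$, or whether a simple index policy attains the same rates.

## Appendix

**Proof of Lemma 1.4.** Fix a policy. Let $\mathbb P_j$ be the joint law of the history and the recommendation under $f_j$, and let $\mathbb P_0$ be their law under the zero function. Put $E_j=\{f_j(\hat x)\ge\varepsilon/2\}$. By (1), at most $4A$ of these events can occur together, so
$$\frac1N\sum_j\mathbb P_0(E_j)\le\frac{4A}N\le\frac14.$$
The chain rule for the Kullback–Leibler divergence gives
$$\frac1N\sum_j\operatorname{KL}(\mathbb P_0\|\mathbb P_j)=\frac1{2\sigma^2N}\,\mathbb E_0\sum_{t=1}^T\sum_jf_j(X_t)^2\le\frac{TA\varepsilon^2}{2\sigma^2N}\le\frac18.$$
By Pinsker's and Jensen's inequalities, the average total variation distance between $\mathbb P_0$ and $\mathbb P_j$ is at most $1/4$. Thus $\mathbb P_j(E_j)\le1/2$ for some $j$. Outside $E_j$, the simple regret under $f_j$ is at least $\varepsilon/2$. ∎

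**Proof of Lemma 2.1.** Let $Z$ be standard normal. Orthonormality follows from the substitution $z=2u$ and the identity $\mathbb EH_k(Z)H_{k'}(Z)=k!\,\mathbf 1\{k=k'\}$. Next, $g(u)=\sqrt{2\phi(2u)}$ and $g(x-u)=g(u)e^{2ux-x^2}$, so
$$g\star\psi_k(x)=\frac{e^{-x^2}}{\sqrt{k!}}\,\mathbb E\bigl[e^{xZ}H_k(Z)\bigr].$$
Integrating by parts $k$ times shows that the expectation equals $x^ke^{x^2/2}$. For the last assertion, take $v=\sum_{k\le m}c_k\sqrt{k!}\,\psi_k$. ∎

**Proof of Lemma 3.1.** We use two classical facts.

*Volume.* Let $Y\subseteq\mathbb C^n$ be an irreducible algebraic variety of dimension $k\ge1$. Its degree $\deg Y$ is the number of points in which it meets a generic affine subspace of codimension $k$. For $y\in Y$ and $r>0$,
$$1\le\frac{\operatorname{vol}_{2k}\bigl(Y\cap\{|z-y|<r\}\bigr)}{\pi^kr^{2k}/k!}\le\deg Y. \tag{11}$$
The ratio is nondecreasing in $r$. It tends to the multiplicity of $Y$ at $y$ as $r\to0$, and to $\deg Y$ as $r\to\infty$ [4, Sections 15 and 17].

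*Bézout's inequality.* The common zero set in $\mathbb C^d$ of $k$ polynomials of degree at most $m$ has at most $m^k$ irreducible components [5, Section 12.3].

The coefficients of $P$ span a finite-dimensional subspace of $\mathcal H$. Identify it isometrically with $\mathbb R^n\subset\mathbb C^n$, and extend $P$ to $\mathbb C^d$. Let $Y$ be the Zariski closure of $P(\mathbb C^d)$. It is irreducible, of dimension $k\le d$. If $k=0$ the lemma is trivial, so assume $k\ge1$.

We claim that $\deg Y\le m^k$. The image $P(\mathbb C^d)$ contains all of $Y$ outside a subvariety of smaller dimension. A generic affine subspace $E$ of codimension $k$ misses that subvariety, so it meets $Y$ in $\deg Y$ points that all lie in the image. The set $P^{-1}(E)$ is defined by $k$ equations of degree at most $m$, and so has at most $m^k$ irreducible components. On each component $P$ is constant, because it takes values in the finite set $Y\cap E$. This proves the claim.

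Now let $y_1,\dots,y_N\in P(\mathbb R^d)\cap\mathbb B_u$ be more than $\eta$ apart. The balls of radius $\eta/2$ about these points in $\mathbb C^n$ are disjoint. They all lie in the ball of radius $2u+\eta/2$ about $y_1$. By (11),
$$N(\eta/2)^{2k}\le m^k(2u+\eta/2)^{2k},$$
and the lemma follows because $k\le d$. ∎

**Proof of Lemma 3.2.** For $k\ge0$, put $\eta_k=2^{-k-4}u$. Let $S_k$ be a maximal subset of $S$ whose pairwise distances exceed $\eta_k$. Then $|S_k|\le16^aK2^{ak}$, and $S_{k_1}=S$ for some $k_1$.

Assign to each point of $S_{k+1}$ a parent in $S_k$ at distance at most $\eta_k$. Each $y\in S=S_{k_1}$ then has an ancestor $\pi_ky\in S_k$ for $0\le k\le k_1$, with $\pi_{k_1}y=y$.

Order $S$ lexicographically by $(\pi_0y,\pi_1y,\dots,\pi_{k_1}y)$. Since $\pi_ky$ determines all the earlier ancestors, the sets on which $\pi_k$ is constant form at most $|S_k|$ consecutive blocks. For each $k$, cut the ordered list after every $2^{(a+1)k}$-th of these blocks. The total number of cuts is at most
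$$\sum_{k\ge0}|S_k|\,2^{-(a+1)k}\le2\cdot16^aK.$$
The cuts therefore divide $S$ into at most $K_1$ intervals, which we take as the cells. On each cell, $\pi_k$ takes at most $2^{(a+1)k}$ values.

In particular, $\pi_0$ is constant on each cell. Since $\|y-\pi_0y\|\le\sum_k\eta_k\le u/8$, property (i) follows.

For (ii), write
$$G(y)=G(\pi_0y)+\sum_{k=1}^{k_1}\bigl(G(\pi_ky)-G(\pi_{k-1}y)\bigr).$$
As $y$ ranges over a cell $Q$, the $k$th increment ranges over at most $2^{(a+1)k}$ centered normal variables, each with standard deviation at most $\eta_{k-1}$. The usual bound for a maximum of normal variables gives
$$\mathbb E\max_{y\in Q}|G(y)|\le u+\sum_{k\ge1}\eta_{k-1}\sqrt{2\log\bigl(2^{(a+1)k+1}\bigr)}\le C_au.\qquad∎$$
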